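\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand\Bc{{\mathcal B}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Zc{{\mathcal Z}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Nats{{\mathbf N}}
\newcommand\eps{\epsilon}
\newcommand\vN{{vN}}
\newcommand\otb{\mathbin{\overline\otimes}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Hyperinvariant subspaces and relative commutants]
{Relative commutants do not detect hyperinvariant subspaces}
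\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that hyperinvariance of a projection cannot be tested inside the factor generated by an operator. Nor can it be tested inside the larger von Neumann algebras that have a faithful normal conditional expectation onto this factor.

Every factor with separable predual that is not of type~I has a quasinilpotent generator $A$ with no nontrivial hyperinvariant subspace, and yet with a continuous nest of projections that is invariant under the commutant of $A$ in every such larger algebra. This answers a question of Dykema negatively, in every factor for which it was open.

We also find two generators of the hyperfinite II$_1$--factor that are quasisimilar on Hilbert space but have no nonzero intertwiner in any finite von Neumann algebra, or in any Hilbert bimodule.
\end{abstract}

\maketitle

\section{Introduction}

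A closed subspace of a complex Hilbert space $\Hc$ is {\em hyperinvariant} for $A\in\Bc(\Hc)$ if it is mapped into itself by all bounded operators commuting with $A$. The projection onto such a subspace lies in the von Neumann algebra $\vN(A)$ generated by $A$, and for this reason the search for hyperinvariant subspaces has long been tied to the theory of factors.

Haagerup and Schultz~\cite{HS} proved that an element of a II$_1$--factor has a nontrivial hyperinvariant subspace whenever its Brown measure is not a point mass. Among quasinilpotent operators, such subspaces were found for the DT--operator by Dykema and Haagerup~\cite{DH}, and for a class of $L^\infty([0,1])$--circular operators by Dykema~\cite{D}. In 2026, OpenAI constructed a nonzero quasinilpotent operator without nontrivial hyperinvariant subspaces~\cite{O1}; a shorter proof was given by M\"uller and Tomilov~\cite{MT}. OpenAI also found such an operator in the hyperfinite II$_1$--factor $\Rc$ having no nontrivial invariant projection in $\Rc$ at all~\cite{O2}. Chan~\cite{C} then produced operators without nontrivial invariant projections in all factors of types II and III with separable predual.

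These results settle the existence problem, but they do not say how hyperinvariant projections can be recognized. Dykema showed that the hyperinvariant projections of $A$ depend only on the position of $A$ in the abstract W$^*$--algebra $\vN(A)$, and not on the Hilbert space~\cite[Thm.~2.5]{D}. He therefore looked for an intrinsic description of them, and asked the following~\cite[Question~2.8]{D}. Suppose that $\Mc=\vN(A)$ is a factor, and that a projection $p\in\Mc$ is invariant under all elements {\em of $\Mc$} that commute with $A$. Must $p$ be hyperinvariant? This is so when $\Mc$ is of type~I. The examples of~\cite{O2} and~\cite{C} give no information, since they have no nontrivial invariant projections to test.

The test might fail merely because $\Mc$ is too small. For instance, two unitarily equivalent direct summands of an operator can be placed in a II$_1$--factor so that no nonzero element of the factor intertwines them. This defect goes away in a larger II$_1$--factor. So one should allow the commuting operators to come from any von Neumann algebra $\Nc\supseteq\Mc$ having a faithful normal conditional expectation onto $\Mc$. We call such an inclusion {\em expected}. Ultrapowers, tensor products and free products give expected inclusions. When $\Mc$ is finite, so does every inclusion into an algebra with a faithful normal tracial state, such as the one generated by $\Mc$ and a tracial $\Mc$--circular operator in the sense of~\cite[\S4]{D}.

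In this paper, we show that even this much stronger test fails, and that it fails completely. Let $\Mc$ be any factor with separable predual that is not of type~I. We construct a quasinilpotent $A\in\Mc$ with the following properties (Theorem~\ref{thm:main}):
\begin{enumerate}
\item $A$ generates $\Mc$;
\item $A$ has no nontrivial hyperinvariant subspace;
\item there is a continuous nest of projections in $\Mc$, running from $0$ to $1$, that is invariant under the commutant of $A$ in $\Nc$ for every expected inclusion $\Mc\subseteq\Nc$.
\end{enumerate}
Thus Dykema's question has a positive answer exactly for the factors of type~I. The same construction gives two generators of $\Rc$ that are quasisimilar on $L^2(\Rc)$, but have no nonzero intertwiner in any Hilbert $\Rc$--bimodule (Theorem~\ref{thm:quasi}). So operators in a II$_1$--factor can be related by bounded operators on Hilbert space in ways that are invisible from every finite von Neumann algebra containing them.

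The operator $A$ is similar to a direct integral $T$ of bilateral weighted shifts over an odometer. For (ii) we follow the general plan of~\cite{O1}, as presented in~\cite{MT}: a hyperinvariant subspace is decomposable, and its fibers can be compared by means of intertwiners between different shifts. Those papers use Domar's theorem~\cite{Do} to describe the fibers. We use instead intertwiners that are concentrated near the origin of $\ell^2(\Ints)$ at every scale, together with a compactness argument in finite dimensions.

The main difficulty is that (ii) needs many intertwiners while (iii) forbids them. The two are reconciled by the difference between the operator norm and the Hilbert--Schmidt norm. We build finite weighted shifts of two classes. An intertwiner from one class to the other can have its largest entry at almost any prescribed position. But every such intertwiner has nearly all of its Hilbert--Schmidt norm on the rows and columns in a fixed small set of positions. The first fact governs the commutant on Hilbert space, and the second governs the commutant in expected inclusions.

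The paper is organized as follows. Section~\ref{sec:prelim} contains what we need about bimodules and generators. The finite dimensional construction is in~\S\ref{sec:finite}, and $T$ is defined in~\S\ref{sec:T}. In~\S\ref{sec:hyper} we prove that $T$ has no nontrivial hyperinvariant subspace, and in~\S\ref{sec:bimod} we study the vectors commuting with $T$ in Hilbert bimodules. The main theorems are deduced in~\S\ref{sec:main}. None of the earlier counterexamples is used. For a general II$_1$--factor $\Mc$, property (i) relies on the recent solution of the generator problem~\cite{O3}. This is not needed for (ii) and (iii), for $\Mc=\Rc$, or for infinite factors.

\section{Hyperinvariant projections and expected inclusions}
\label{sec:prelim}

All inclusions and representations of von Neumann algebras will be unital and normal. A projection $p$ is {\em invariant} under $S$ if $Sp=pSp$. We use the following consequence of~\cite[Prop.~2.1 and Thm.~2.5]{D}.

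\begin{thm}[Dykema]\label{thm:D}
Let $T$ be an element of a W$^*$--algebra $\Pc$. If $T$ has a nontrivial hyperinvariant subspace in one faithful representation of $\Pc$, then it has one in every faithful representation of $\Pc$.
\end{thm}

\begin{defi}
A {\em Hilbert $\Pc$--bimodule} (a correspondence, in Connes' terminology) is a Hilbert space with a normal $*$--representation $\zeta\mapsto a\zeta$ and a normal $*$--antirepresentation $\zeta\mapsto\zeta a$ of $\Pc$ that commute with each other.
\end{defi}

Let $\psi$ be a faithful normal state on $\Nc$, and suppose $\Pc\subseteq\Nc$ lies in its centralizer, i.e.\ $\psi(ax)=\psi(xa)$ for $a\in\Pc$ and $x\in\Nc$. Then $L^2(\Nc,\psi)$ is a Hilbert $\Pc$--bimodule, with $a\hat xb=(axb)\hat{\;}$, and $x\mapsto\hat x$ is injective.

\begin{lemma}\label{lem:R}
Let $\Mc$ be a factor with separable predual, not of type~I. There is a copy of $\Rc$ in $\Mc$ such that, for every expected inclusion $\Mc\subseteq\Nc$, this copy lies in the centralizer of a faithful normal state on $\Nc$.
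\end{lemma}
\begin{proof}
There is a faithful normal state $\phi$ on $\Mc$ whose centralizer contains an algebra of type II$_1$. In type II$_1$ take the trace. In type II$_\infty$, write $\Mc=\Mc_0\otb\Bc(\ell^2)$ with $\Mc_0$ of type II$_1$, and take the product of the trace and a faithful normal state. In type III, Haagerup and St\o rmer~\cite[Thm.~11.1]{HSt} give a faithful normal state whose centralizer is of type II$_1$.

Every algebra of type II$_1$ contains a copy of $\Rc$. If $\mathcal E:\Nc\to\Mc$ is a faithful normal conditional expectation, then this copy lies in the centralizer of $\phi\circ\mathcal E$, because $\mathcal E$ is an $\Mc$--bimodule map.
\end{proof}

The next lemma will turn our operator into a generator.

\begin{lemma}\label{lem:gen}
Let $m\ge4$ and let $\Mc=M_m(\Cpx)\otimes\Qc$, where $\Qc$ is a singly generated von Neumann algebra. Let $(e_{ij})$ be the matrix units, indexed by $0,\ldots,m-1$ modulo $m$, and let
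\[
T=\sum_{j=0}^{m-1}e_{j+1,j}\otimes w_j,
\]
where $w_j\in\Qc$ and $w_0,\ldots,w_{m-2}$ are invertible. Then there is an invertible $V\in\Mc$ such that $\vN(VTV^{-1})=\Mc$.
\end{lemma}
\begin{proof}
Take positive contractions $h_1,h_2$ generating $\Qc$, and put $h_j=0$ for other $j$. For $R>0$ and $0\le j\le m-2$, let
\[
a_j=R(2j+1+h_j),\qquad v_0=1,\qquad v_{j+1}=a_jv_jw_j^{-1}.
\]
With $V=\sum_je_{jj}\otimes v_j$, we have $A:=VTV^{-1}=\sum_je_{j+1,j}\otimes a_j$, where $a_{m-1}=w_{m-1}v_{m-1}^{-1}$. The norm of $a_{m-1}$ is a constant times $R^{1-m}$, so we may fix $R$ with $\|a_{m-1}\|<R$.

The operators $|a_0|,\ldots,|a_{m-1}|$ now have disjoint spectra. Hence each $e_{jj}\otimes1$ is a spectral projection of $|A|=\sum_je_{jj}\otimes|a_j|$, and so $e_{j+1,j}\otimes a_j\in\vN(A)$. For $j\le m-2$, polar decomposition shows that $e_{j+1,j}\otimes1$ and $e_{jj}\otimes a_j$ lie in $\vN(A)$. These elements generate $\Mc$.
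\end{proof}

\section{Two classes of finite weighted shifts}
\label{sec:finite}

The functions in the following lemma will be the logarithms of diagonal similarities. The index $c$ is the {\em class} of the function.

\begin{lemma}\label{lem:gadget}
Let $\rho\ge2$ and $0<\eta<1$. There are an integer $m\ge4$, a subset $E$ of $I=\{0,\ldots,m-1\}$ with $|E|\ge(1-\eta)m$, a finite abelian group $G$ and functions
\[
\gamma_{c,g}:I\to\Ints,\qquad(c\in\{0,1\},\ g\in G),
\]
with the following properties.
\begin{enumerate}
\item For all $c,c'\in\{0,1\}$ there is a map $h_{c,c'}:I\to G$ such that, for all but at most $\eta|I||G|$ pairs $(i,g)\in I\times G$, the function
\[
\gamma_{c',\,g+h_{c,c'}(i)}-\gamma_{c,g}
\]
attains its maximum at $i$ and nowhere else.
\item If $c\ne c'$, $g,g'\in G$ and $0\le a<m$, then
\begin{equation}\label{eq:mass}
\sum_{i\,:\,i,\,i+a\in E}\rho^{2\gamma_{c',g'}(i+a)-2\gamma_{c,g}(i)}
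\le\eta^2\sum_{i=0}^{m-1-a}\rho^{2\gamma_{c',g'}(i+a)-2\gamma_{c,g}(i)}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive integers $L$, $K$ and $r$, in this order, so that
\[
\frac1L\le\frac\eta3,\qquad36\rho^{2L}\le\eta^2K,\qquad\frac{rK+1}{r^2}\le\frac\eta3.
\]
Let $m=r^2+rK+1$. We label the points of $I$ as follows.
\begin{itemize}
\item The first $r^2$ points form $E$. They are labeled by the pairs $(u,v)$ with $1\le u,v\le r$.
\item The next $rK$ points are labeled by the symbols $u_l$ with $1\le u\le r$ and $1\le l\le K$.
\item The last point $m-1$ is denoted by $*$.
\end{itemize}
Integers $B$ and $H$ will be chosen below, first $B$ and then $H$. Let
\[
G=(\Ints/B\Ints)^5\times(\Ints/L\Ints)^E.
\]
We represent $g\in G$ by integers $b_0,\ldots,b_4\in[0,B)$ and $\xi_{u,v}\in[0,L)$, and we form the polynomial
\[
\pi_{c,g}(s)=(2b_4+c)s^4+b_3s^3+b_2s^2+b_1s+b_0.
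\]
Define
\begin{gather*}
\gamma_{c,g}(u,v)=\pi_{c,g}(u)+\pi_{c,g}(v)+\xi_{u,v},\\
\gamma_{c,g}(u_l)=2\pi_{c,g}(u),\qquad\gamma_{c,g}(*)=H.
\end{gather*}

To prove (i), let $n=1$ if $c\ne c'$ and $n=2$ if $c=c'$. For $i=(u,v)\in E$, consider the following move. Replace the class $c$ by $c'$, replace $\pi_{c,g}(s)$ by
\[
\pi_{c,g}(s)-n(s-u)^2(s-v)^2,
\]
and add $1$ to $\xi_{u,v}$. Since $c-c'-n$ is even, this changes $b_0,\ldots,b_4$ by integers. These integers do not depend on $g$, and they are bounded in modulus by a constant $C_r$ depending only on $r$. Let $h_{c,c'}(i)\in G$ be the resulting translation. For $i\notin E$, put $h_{c,c'}(i)=0$.

Take $B\ge15C_r/\eta$. For $i\in E$, the new integers lie in the prescribed ranges except for a proportion of $g$'s that is at most $5C_r/B+1/L\le2\eta/3$. When they do, $\gamma_{c',g+h_{c,c'}(i)}-\gamma_{c,g}$ equals $1$ at $i$ and is $\le0$ at every other point of $I$. As $|I\setminus E|\le\eta m/3$, this proves (i).

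To prove (ii), suppose first that $a=0$. The polynomial $f=\pi_{c',g'}-\pi_{c,g}$ has integer coefficients and its coefficient of $s^4$ is odd. So it takes each integer value at most four times. Let $f_0=\max_{1\le u\le r}f(u)$. Then
\[
\sum_{u=1}^r\rho^{2f(u)}\le\frac{4\rho^{2f_0}}{1-\rho^{-2}}\le6\rho^{2f_0},
\]
and the left side of~\eqref{eq:mass} is at most
\[
\rho^{2L}\bigg(\sum_{u=1}^r\rho^{2f(u)}\bigg)^2\le36\rho^{2L}\rho^{4f_0}\le\eta^2K\rho^{4f_0}.
\]
If $f(u)=f_0$, then the points $u_1,\ldots,u_K$ contribute $K\rho^{4f_0}$ to the sum on the right side. So~\eqref{eq:mass} holds.

Now suppose $a\ge1$. Let $\Gamma$ be a bound for all the $|\gamma_{c,g}|$ on $I\setminus\{*\}$; it does not depend on $H$. The left side of~\eqref{eq:mass} is at most $m\rho^{4\Gamma}$. The term $i=m-1-a$ of the sum on the right side is at least $\rho^{2H-2\Gamma}$. So~\eqref{eq:mass} holds once $H$ is large enough.
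\end{proof}

We index the coordinates of $\Cpx^q$ by $0,\ldots,q-1$. We let $J$ be the nilpotent shift, which sends each basis vector to the next and the last one to $0$. The Hilbert--Schmidt norm is written $\|\cdot\|_2$.

\begin{lemma}\label{lem:HS}
Keep the notation of Lemma~\ref{lem:gadget}. Let $q=q'm$, and write indices as $u+iq'$ with $0\le u<q'$ and $i\in I$. Let $D$ and $D'$ be diagonal $q\times q$ matrices with entries
\[
D_{u+iq'}=d_u\sigma^i\rho^{\gamma_{c,g}(i)},\qquad D'_{u+iq'}=d'_u\sigma^i\rho^{\gamma_{c',g'}(i)},
\]
where $\sigma,d_u,d'_u>0$ and $c\ne c'$. Let $F$ be the projection onto the coordinates with $i\in E$. If $Z\in M_q(\Cpx)$ satisfies
\[
(D'JD'^{-1})Z=Z(DJD^{-1}),
\]
then $\|FZF\|_2\le\eta\|Z\|_2$.
\end{lemma}
\begin{proof}
The matrix $D'^{-1}ZD$ commutes with $J$, so it is a polynomial in $J$. Thus $Z_{j',j}=z_{j'-j}D'_{j'}/D_j$ for scalars $z_s$ that vanish when $s<0$.

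Fix $u$, $u'$ and $0\le a<m$, and consider the entries with
\[
j=u+iq',\qquad j'=u'+(i+a)q',\qquad(0\le i\le m-1-a).
\]
The squared modulus of such an entry is $\rho^{2\gamma_{c',g'}(i+a)-2\gamma_{c,g}(i)}$ times a constant that does not depend on $i$. Every nonzero entry of $Z$ occurs for exactly one triple $(u,u',a)$. Multiplying~\eqref{eq:mass} by these constants and summing over the triples gives the result.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\Dc$ be a finite set of diagonal $q\times q$ matrices with strictly positive diagonal entries, and let $k\in\Nats$. There is $\alpha>0$ with the following property. If $D,D'\in\Dc$, if $0\le p<q$, and if $f,f'$ are vectors in the unit ball of $\Cpx^q$ with $|f_i|\ge1/k$ and $|f'_j|\ge1/k$ for some $i\le j$, then
\[
\max_{0\le s<q}\ \frac{D_p}{D'_p}\,\big|\langle D'J^sD^{-1}f,f'\rangle\big|\ge\alpha.
\]
\end{lemma}
\begin{proof}
The admissible $(D,D',p,f,f')$ form a compact set, so it is enough to see that the maximum is never zero. Let $i_0$ be the first index at which $f$ is nonzero and $j_0$ the last at which $f'$ is nonzero. Then $i_0\le j_0$. For $s=j_0-i_0$, the inner product consists of the single nonzero term $D'_{j_0}D_{i_0}^{-1}f_{i_0}\overline{f'_{j_0}}$.
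\end{proof}

\section{A weighted shift in a finite von Neumann algebra}
\label{sec:T}

We choose parameters by recursion on $k\ge1$, starting from $\eps_0=1/2$ and $q_0=1$.

Apply Lemma~\ref{lem:gadget} with $\rho_k=1/\eps_{k-1}$ and $\eta_k=2^{-k}$. This gives $m_k$, $I_k$, $E_k$, $G_k$, $\gamma^{(k)}$ and $h^{(k)}$. Put $q_k=q_{k-1}m_k$. A {\em label of level $k$} is a pair $\lambda=(c,g)\in\{0,1\}\times G_k$. For such a label, let
\[
\beta_k(\lambda,i)=\sigma_k^{\,i}\,\rho_k^{\gamma^{(k)}_\lambda(i)},\qquad(i\in I_k).
\]
Here $\sigma_k>0$ is taken so small that
\begin{equation}\label{eq:sigma}
\frac{\beta_k(\lambda_k,i+1)}{\beta_k(\lambda_k,i)}
\prod_{l<k}\frac{\beta_l(\lambda_l,0)}{\beta_l(\lambda_l,m_l-1)}\le\eps_{k-1}
\end{equation}
for all labels $\lambda_1,\ldots,\lambda_k$ of levels $1,\ldots,k$ and all $i<m_k-1$. This is possible because the left side is proportional to $\sigma_k$.

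Let $D(\lambda_1,\ldots,\lambda_k)$ be the diagonal $q_k\times q_k$ matrix whose entry at $j=\sum_{l\le k}j_lq_{l-1}$, ($j_l\in I_l$), is $\prod_{l\le k}\beta_l(\lambda_l,j_l)$. Let $\Dc_k$ be the finite set of these matrices. Let $\alpha_k$ be the constant that Lemma~\ref{lem:compact} gives for $\Dc_k$ and $k$. For $D,D'\in\Dc_k$, define a linear map on $M_{q_k}(\Cpx)$ by
\[
\Phi_{D',D}(Z)=(D'JD'^{-1})Z-Z(DJD^{-1}).
\]
Take $\delta_k>0$ such that, for all $D,D'\in\Dc_k$,
\begin{equation}\label{eq:delta}
\|\Phi_{D',D}(Z)\|_2\ge\delta_k\|Z\|_2,\qquad(Z\perp\ker\Phi_{D',D}).
\end{equation}
Finally, choose $\eps_k$ with
\begin{equation}\label{eq:eps}
0<\eps_k\le\min\big(\eps_{k-1},\ k^{-q_k},\ \alpha_k/k,\ \eta_k\delta_k\big).
\end{equation}
This completes the recursion.

Fix a map $\nu:\Nats\to\Nats$ that takes every value infinitely often. Identify $\{0,1\}$ with $\Ints/2\Ints$, and let
\[
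\Omega=\{0,1\}^\Nats\times\prod_{k\ge1}G_k,
\]
a compact group with its Haar probability measure. A point $\omega=(t,g)\in\Omega$ determines labels and matrices
\[
\lambda_k(\omega)=(t_{\nu(k)},g_k),\qquad D_k(\omega)=D(\lambda_1(\omega),\ldots,\lambda_k(\omega)).
\]
Thus each coordinate $t_n$ prescribes the class at infinitely many levels.

Let $X=\prod_kI_k$ with the uniform product measure, and let $x\mapsto x+1$ be the odometer, which adds $1$ to $x_1$ and carries to the right. It is free, ergodic and measure preserving. We discard the orbit of $(0,0,\ldots)$. Then $x+n$ and $x$ differ in only finitely many digits, for every $n\in\Ints$. Put
\[
[x]_k=\sum_{l\le k}x_lq_{l-1},\qquad\Lambda_k(x)=\{n\in\Ints\mid0\le[x]_k+n<q_k\}.
\]
The points $x+n$ and $x$ agree in all digits beyond the $k$-th if and only if $n\in\Lambda_k(x)$. So the intervals $\Lambda_k(x)$ increase to $\Ints$.

Let $Y=\Omega\times X$ with the product measure, and let $\theta(\omega,x)=(\omega,x+1)$. For $y=(\omega,x)$ and $n\in\Ints$, define
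\begin{equation}\label{eq:W}
W_n(y)=\prod_{k\ge1}\frac{\beta_k(\lambda_k(\omega),(x+n)_k)}{\beta_k(\lambda_k(\omega),x_k)},\qquad w=W_1.
\end{equation}
The product has finitely many factors different from $1$, and $W_{n+1}(y)=w(\theta^ny)W_n(y)$. With $p=[x]_k$, we have
\begin{equation}\label{eq:WD}
W_n(y)=\frac{D_k(\omega)_{p+n}}{D_k(\omega)_p},\qquad(n\in\Lambda_k(x)).
\end{equation}
If $l$ is the first index with $x_l<m_l-1$, then $w(y)\le\eps_{l-1}$ by~\eqref{eq:sigma}. Hence
\begin{equation}\label{eq:small}
0<w\le\tfrac12,\qquad\text{and}\qquad w(\omega,x)\le\eps_k\quad\text{if }[x]_k=q_k-1.
\end{equation}

Let $\Hc=L^2(Y;\ell^2(\Ints))$. Let $(\mathbf e_n)$ be the usual basis of $\ell^2(\Ints)$, and let $U$ be the shift $U\mathbf e_n=\mathbf e_{n+1}$, acting in each fiber. A function $a\in L^\infty(Y)$ acts in the fiber over $y$ by $\mathbf e_n\mapsto a(\theta^ny)\mathbf e_n$. These operators generate the crossed product
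\[
\Pc=L^\infty(Y)\rtimes_\theta\Ints\cong L^\infty(\Omega)\otb\Rc.
\]
It has center $L^\infty(\Omega)$ and a canonical faithful normal tracial state $\tau$, and it embeds in $\Rc\otb\Rc\cong\Rc$.

\begin{defi}
Let $T=Uw\in\Pc$. Its fiber over $y$ is the weighted shift
\[
T_y\mathbf e_n=w(\theta^ny)\,\mathbf e_{n+1}.
\]
Let $z_n\in L^\infty(\Omega)$ be the function $z_n(t,g)=t_n$. Let $\Zc=L^\infty(\{0,1\}^\Nats)$ be the diffuse central subalgebra of $\Pc$ generated by the projections $z_n$.
\end{defi}

The elements
\[
e^{(k)}_{ij}=U^{i-j}\,1_{\{[x]_k=j\}},\qquad(0\le i,j<q_k),
\]
are matrix units summing to $1$. We use them to regard $L^\infty(\Omega)\otimes M_{q_k}(\Cpx)$ as a subalgebra of $\Pc$.

\begin{lemma}\label{lem:approx}
The operator $T$ is quasinilpotent. For every $k$ we have $T=D_kJD_k^{-1}+Te^{(k)}_{q_k-1,q_k-1}$, and the last term has norm at most $\eps_k$.
\end{lemma}
\begin{proof}
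The formula follows from~\eqref{eq:WD} and the estimate from~\eqref{eq:small}. Among any $q_k$ consecutive points of an orbit, one has $[x]_k=q_k-1$. Therefore $\|T^{q_k}\|=\|W_{q_k}\|_\infty\le\eps_k\le k^{-q_k}$.
\end{proof}

\section{The commutant of $T$ on Hilbert space}
\label{sec:hyper}

We begin with the intertwiners between different fibers. Let $\ell\in\Nats$, and let $\omega^0=(t^0,g^0)\in\Omega$ satisfy $t^0_k=0$ and $g^0_k=0$ for all $k>\ell$. Define $\varphi:Y\to Y$ by $\varphi(t,g,x)=(t',g',x)$, where $t'=t+t^0$ and
\begin{equation}\label{eq:phi}
g'_k=\begin{cases}
g_k+g^0_k,&k\le\ell,\\
g_k+h^{(k)}_{t_{\nu(k)},\,t'_{\nu(k)}}(x_k),&k>\ell.
\end{cases}
\end{equation}
For fixed $t$ and $x$, the map $g\mapsto g'$ is a translation. So $\varphi$ is a measure preserving bijection. Let $Q_y$ be the diagonal operator on $\ell^2(\Ints)$ with the strictly positive entries
\[
d_n(y)=\frac{W_n(\varphi y)}{W_n(y)}.
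\]

\begin{lemma}\label{lem:Q}
For almost every $y=(\omega,x)$ there is $C<\infty$ such that $\|Q_y\|\le C$ and, for all large $k$,
\begin{equation}\label{eq:local}
d_n(y)\le C\eps_k,\qquad(n\notin\Lambda_k(x)).
\end{equation}
The formula $(Q\xi)(\varphi y)=\|Q_y\|^{-1}Q_y\,\xi(y)$ defines a contraction $Q$ on $\Hc$ that commutes with $T$, is injective and has dense range.
\end{lemma}
\begin{proof}
Write $\varphi y=(\omega',x)$ and $\Delta_k=\gamma^{(k)}_{\lambda_k(\omega')}-\gamma^{(k)}_{\lambda_k(\omega)}$. By~\eqref{eq:W},
\begin{equation}\label{eq:d}
d_n(y)=\prod_{k\ge1}\rho_k^{\Delta_k((x+n)_k)-\Delta_k(x_k)}.
\end{equation}
Call $k$ {\em good} for $y$ if $\Delta_k$ attains its maximum only at $x_k$. Given $t$, the pair $(x_k,g_k)$ is uniformly distributed. So by Lemma~\ref{lem:gadget}(i), a level $k>\ell$ fails to be good with probability at most $2^{-k}$. By the Borel--Cantelli lemma, for almost every $y$ all but finitely many levels are good.

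Fix such a $y$. The factors of~\eqref{eq:d} at the levels that are not good have a product bounded by some $C$, independently of $n$. At a good level $l$, the factor is $1$ if $(x+n)_l=x_l$. Otherwise it is at most $1/\rho_l=\eps_{l-1}$, since $\Delta_l$ takes integer values. This gives $\|Q_y\|\le C$. If all levels beyond $k$ are good and $n\notin\Lambda_k(x)$, then $(x+n)_l\ne x_l$ for some $l>k$. As $\eps_{l-1}\le\eps_k$, we get~\eqref{eq:local}.

Both $Q_yT_y$ and $T_{\varphi y}Q_y$ send $\mathbf e_n$ to $W_{n+1}(\varphi y)W_n(y)^{-1}\mathbf e_{n+1}$, so $QT=TQ$. The other assertions hold because $\varphi$ is a measure preserving bijection and each $Q_y$ is positive and injective.
\end{proof}

Now let $P$ be the projection onto a hyperinvariant subspace of $T$. Multiplication of $\xi\in\Hc$ by scalar functions on $Y$ gives a self--adjoint algebra commuting with $T$. Hence $P$ commutes with this algebra and is decomposable. Its fibers $P_y$ are $T_y$--invariant projections for almost every $y$.

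\begin{lemma}\label{lem:rec}
The sets $\{y\mid P_y\ne0\}$ and $\{y\mid P_y\ne1\}$ are, up to null sets, of the form $\Omega_0\times X$ and $\Omega_1\times X$. For almost every $y$ with $P_y\ne0$, we have $\inf\{n\mid P_y\mathbf e_n\ne0\}=-\infty$.
\end{lemma}
\begin{proof}
We have $T_yU=UT_{\theta y}$, so the unitary $(\tilde U\xi)(y)=U\xi(\theta y)$ commutes with $T$. Its inverse does too. Hence $\tilde U$ commutes with $P$, which means that $P_yU=UP_{\theta y}$ almost everywhere. The first assertion follows, since the odometer is ergodic.

The function $n(y)=\inf\{n\mid P_y\mathbf e_n\ne0\}$ satisfies $n(\theta y)=n(y)-1$. So the disjoint sets $\{y\mid n(y)=j\}$, ($j\in\Ints$), all have the same measure, and this measure must be zero.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $\varphi$ be any of the maps~\eqref{eq:phi}. For almost every $y$, if $P_y\ne0$ then $P_{\varphi y}=1$.
\end{lemma}
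\begin{proof}
Since $P$ is invariant under $QT^s$, for almost every $y$ we have
\begin{equation}\label{eq:orth}
(1-P_{\varphi y})\,Q_yT_y^s\,P_y=0,\qquad(s\ge0).
\end{equation}
Fix $y=(\omega,x)$ for which~\eqref{eq:orth} and the conclusions of Lemmas~\ref{lem:Q} and~\ref{lem:rec} hold, and write $\varphi y=(\omega',x)$. Suppose that $P_y\ne0$ and $P_{\varphi y}\ne1$.

There are a unit vector $f'\in\ker P_{\varphi y}$ and $j\in\Ints$ with $f'_j\ne0$. By Lemma~\ref{lem:rec}, $P_y\mathbf e_i\ne0$ for some $i\le j$. Then $f=P_y\mathbf e_i/\|P_y\mathbf e_i\|$ is a unit vector in the range of $P_y$ with $f_i\ne0$. Take $k>2C$ so large that~\eqref{eq:local} holds, that $i,j\in\Lambda_k(x)$, and that $|f_i|,|f'_j|\ge1/k$.

Let $e$ be the projection onto $\ell^2(\Lambda_k(x))$. By~\eqref{eq:local}, $\|(1-e)Q_y\|\le C\eps_k$. A basis vector that $T_y^s$ carries into $\Lambda_k(x)$ from outside must pass the weight just to the left of this interval. By~\eqref{eq:small} that weight is at most $\eps_k$, and all weights are at most $1$. So $\|eT_y^s(1-e)\|\le\eps_k$. Since $e$ commutes with $Q_y$, we obtain
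\[
\|Q_yT_y^s-eQ_yT_y^se\|\le2C\eps_k.
\]
By~\eqref{eq:orth}, $\langle Q_yT_y^sf,f'\rangle=0$. Together with~\eqref{eq:eps}, this gives
\begin{equation}\label{eq:contra}
|\langle eQ_yT_y^se\,f,f'\rangle|\le2C\eps_k\le\frac{2C}k\alpha_k<\alpha_k,\qquad(s\ge0).
\end{equation}

Identify $\ell^2(\Lambda_k(x))$ with $\Cpx^{q_k}$ by $n\mapsto p+n$, where $p=[x]_k$. Put $D=D_k(\omega)$ and $D'=D_k(\omega')$. The operator $Q_yT_y^s$ sends $\mathbf e_n$ to $W_{n+s}(\varphi y)W_n(y)^{-1}\mathbf e_{n+s}$. So~\eqref{eq:WD} gives
\[
eQ_yT_y^se=\frac{D_p}{D'_p}\,D'J^sD^{-1}.
\]
Now~\eqref{eq:contra} contradicts the choice of $\alpha_k$, applied to the vectors $ef$ and $ef'$.
\end{proof}

\begin{thm}\label{thm:hyper}
The operator $T$ has no nontrivial hyperinvariant subspace.
\end{thm}
\begin{proof}
Suppose $P\ne0,1$. Then $\Omega_0$ and $\Omega_1$ both have positive measure. Call a subset of $\Omega$ an $\ell$--cylinder if it is defined by fixing $t_1,\ldots,t_\ell$ and $g_1,\ldots,g_\ell$. By martingale convergence, for large $\ell$ there are $\ell$--cylinders $C_0$ and $C_1$ such that $\Omega_0$ fills more than half of $C_0$ and $\Omega_1$ fills more than half of $C_1$.

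Choose $\omega^0$, supported in the first $\ell$ coordinates, with $C_0+\omega^0=C_1$. The corresponding $\varphi$ maps $C_0\times X$ onto $C_1\times X$ and preserves measure. Hence there is a set of $y$ of positive measure on which $P_y\ne0$ and $P_{\varphi y}\ne1$. This contradicts Lemma~\ref{lem:jump}.
\end{proof}

\section{The commutant of $T$ in Hilbert bimodules}
\label{sec:bimod}

The operators $Q$ of Lemma~\ref{lem:Q} can change the coordinates $t_n$. We now show that nothing in a Hilbert bimodule can.

\begin{thm}\label{thm:bimod}
Let $\Kc$ be a Hilbert $\Pc$--bimodule and let $\zeta\in\Kc$ satisfy $T\zeta=\zeta T$. Then $z\zeta=\zeta z$ for all $z\in\Zc$.
\end{thm}
\begin{proof}
By normality, it is enough to show $z_n\zeta=\zeta z_n$ for each $n$. This means that $z_n\zeta(1-z_n)$ and $(1-z_n)\zeta z_n$ vanish. Both vectors commute with $T$, because $z_n$ is central. So we may assume that $\zeta$ is equal to one of them, and we must prove $\zeta=0$.

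Take any $k$ with $\nu(k)=n$. Let $F_k\in\Pc$ be the characteristic function of $\{(\omega,x)\mid x_k\in E_k\}$. We claim that
\begin{equation}\label{eq:claim}
\|F_k\zeta F_k\|\le3\eta_k\|\zeta\|.
\end{equation}

Partition $\Omega$ into finitely many sets according to the values of $\lambda_1,\ldots,\lambda_k$. Then $\Kc$ is the orthogonal sum of the subbimodules $1_{C'}\Kc1_C$, where $C$ and $C'$ run through the partition. Each component of $\zeta$ commutes with $T$. So it is enough to prove~\eqref{eq:claim} when $\zeta\in1_{C'}\Kc1_C$. The coordinate $t_n$ is constant on $C$ and on $C'$, and $\zeta=0$ unless the two values differ. We may therefore assume that the labels of level $k$ on $C$ and on $C'$ have different classes.

Let $D$ and $D'$ be the values of $D_k$ on $C$ and $C'$, and let $\Phi=\Phi_{D',D}$. As a bimodule over $M_{q_k}(\Cpx)$, the space $1_{C'}\Kc1_C$ has the form $M_{q_k}(\Cpx)\otimes\Kc_0$. Here the first factor carries the Hilbert--Schmidt norm and $\Kc_0$ is a Hilbert space. From $T\zeta=\zeta T$ and Lemma~\ref{lem:approx},
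\[
\|(\Phi\otimes1)\zeta\|\le2\eps_k\|\zeta\|.
\]
Write $\zeta=\zeta_1+\zeta_2$, with $\zeta_1\in\ker\Phi\otimes\Kc_0$ and $\zeta_2\in(\ker\Phi)^\perp\otimes\Kc_0$. By~\eqref{eq:delta} and~\eqref{eq:eps},
\[
\|\zeta_2\|\le\frac{2\eps_k}{\delta_k}\|\zeta\|\le2\eta_k\|\zeta\|.
\]
The matrices $D$ and $D'$ have the form required in Lemma~\ref{lem:HS}, with $q'=q_{k-1}$, and $F_k$ is the projection $F$ of that lemma. So the map $Z\mapsto F_kZF_k$ has norm at most $\eta_k$ on the Hilbert space $\ker\Phi$. Hence $\|F_k\zeta_1F_k\|\le\eta_k\|\zeta_1\|\le\eta_k\|\zeta\|$. This proves~\eqref{eq:claim}.

We have $\tau(1-F_k)\le\eta_k\to0$. Since both actions are normal, $F_k\zeta F_k\to\zeta$ as $k\to\infty$. There are infinitely many $k$ with $\nu(k)=n$, so~\eqref{eq:claim} gives $\zeta=0$.
\end{proof}

\section{Generators of factors}
\label{sec:main}

We use that every factor with separable predual that is not of type~I is singly generated. This is due to Wogen~\cite{W} for infinite factors and to Suzuki and Sait\^o~\cite{SS} for $\Rc$. For general II$_1$--factors it is the theorem of OpenAI~\cite[Thm.~1.2]{O3}.

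\begin{thm}\label{thm:main}
Let $\Mc$ be a factor with separable predual that is not of type~I. There is a quasinilpotent $A\in\Mc$ such that
\begin{enumerate}
\item $\vN(A)=\Mc$;
\item $A$ has no nontrivial hyperinvariant subspace, in any faithful representation of $\Mc$;
\item there is a strictly increasing, strongly continuous family $(p_s)_{0\le s\le1}$ of projections in $\Mc$, with $p_0=0$ and $p_1=1$, such that
\[
Sp_s=p_sSp_s,\qquad(0\le s\le1),
\]
whenever $\Mc\subseteq\Nc$ is an expected inclusion and $S\in\Nc$ commutes with $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Embed $\Pc$ in the copy of $\Rc$ given by Lemma~\ref{lem:R}. The matrix units $e^{(1)}_{ij}$ give a factorization $\Mc=M_{m_1}(\Cpx)\otimes\Qc$. The factor $\Qc$ is isomorphic to a corner of $\Mc$, so it is singly generated. By Lemma~\ref{lem:approx} with $k=1$, and since $T$ maps the range of $e^{(1)}_{m_1-1,m_1-1}$ into that of $e^{(1)}_{00}$, the operator $T$ has the form required in Lemma~\ref{lem:gen}. Its first $m_1-1$ weights are strictly positive simple functions on $\Omega$. So there is an invertible $V\in\Mc$ such that the quasinilpotent operator $A=VTV^{-1}$ generates $\Mc$.

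Represent $\Mc$ faithfully. By Theorems~\ref{thm:hyper} and~\ref{thm:D}, $T$ has no nontrivial hyperinvariant subspace in this representation. Neither has the similar operator $A$. This proves (ii).

Let $z(s)\in\Zc$ be the characteristic function of $\{t\mid\sum_nt_n2^{-n}\le s\}$, and let $p_s\in\Mc$ be the range projection of the idempotent $Vz(s)V^{-1}$. The ranges of the $z(s)$ form a strictly increasing continuous nest, and so do their images under $V$. Thus $(p_s)$ is strictly increasing and strongly continuous, with $p_0=0$ and $p_1=1$.

Let $\Mc\subseteq\Nc$ be expected and let $S\in\Nc$ commute with $A$. By Lemma~\ref{lem:R}, $\Pc$ lies in the centralizer of a faithful normal state $\psi$ on $\Nc$. The element $V^{-1}SV$ commutes with $T$. Applying Theorem~\ref{thm:bimod} to the corresponding vector of $L^2(\Nc,\psi)$, we see that it commutes with $z(s)$. So $S$ commutes with $Vz(s)V^{-1}$, and leaves its range invariant.
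\end{proof}

\begin{cor}
Let $\Mc$ be a factor with separable predual. The following are equivalent:
\begin{enumerate}
\item $\Mc$ is of type~I;
\item for every generator $A$ of $\Mc$, each projection in $\Mc$ that is invariant under the commutant of $A$ in $\Mc$ is hyperinvariant for $A$;
\item for every generator $A$ of $\Mc$, each projection in $\Mc$ that is invariant under the commutant of $A$ in every expected inclusion $\Mc\subseteq\Nc$ is hyperinvariant for $A$.
\end{enumerate}
\end{cor}
\begin{proof}
A factor of type~I can be represented as $\Bc(\Hc)$, so (i) implies (ii) by~\cite[Thm.~2.5]{D}. Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:main}.
\end{proof}

Recall that two operators are {\em quasisimilar} if they are intertwined in each direction by an injective bounded operator with dense range.

\begin{thm}\label{thm:quasi}
There are quasinilpotent generators $A_0$ and $A_1$ of $\Rc$ that are quasisimilar as operators on $L^2(\Rc)$, and such that in any Hilbert $\Rc$--bimodule the equations $A_1\zeta=\zeta A_0$ and $A_0\zeta=\zeta A_1$ each have only the solution $\zeta=0$.

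In particular, let $\iota_0$ and $\iota_1$ be any two embeddings of $\Rc$ in a finite von Neumann algebra $\Nc$. Then no nonzero element of $\Nc$ intertwines $\iota_0(A_0)$ and $\iota_1(A_1)$, in either direction.
\end{thm}
\begin{proof}
Write $\Pc=\Pc_0\oplus\Pc_1$, $\Hc=\Hc_0\oplus\Hc_1$ and $T=T_0\oplus T_1$ according to the value of $t_1$. Use Lemma~\ref{lem:Q} with $t^0=(1,0,0,\ldots)$ and $g^0=0$. Then $Q$ maps $\Hc_0$ injectively onto a dense subspace of $\Hc_1$, and vice versa. So $T_0$ and $T_1$ are quasisimilar.

For $c=0,1$, embed $\Pc_c$ in $\Rc\otimes1\subseteq\Rc\otb\Rc\cong\Rc$. The representation of $\Pc_c$ on $L^2(\Rc)$ is then faithful and of infinite multiplicity, so it is unitarily equivalent to the one on $\Hc_c\otimes\ell^2$. Hence $T_0$ and $T_1$ are quasisimilar on $L^2(\Rc)$. As in the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:gen} gives invertible $V_c\in\Rc$ such that $A_c=V_cT_cV_c^{-1}$ generates $\Rc$. These generators are again quasisimilar.

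Suppose $A_1\zeta=\zeta A_0$ in a Hilbert $\Rc$--bimodule. Let $\Pc$ act on the left through its quotient $\Pc_1$ and on the right through $\Pc_0$. Then $\zeta'=V_1^{-1}\zeta V_0$ commutes with $T$. By Theorem~\ref{thm:bimod},
\[
\zeta'=z_1\zeta'=\zeta'z_1=0.
\]
So $\zeta=0$. The other equation is treated in the same way.

For the last assertion, apply this to $L^2(\Nc,\tau')$ for each normal tracial state $\tau'$ of $\Nc$, with one copy of $\Rc$ acting on each side.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} gives more than a nest. The commutant of $A$ in any expected inclusion commutes with the whole algebra $V\Zc V^{-1}$, which contains a nonatomic Boolean algebra of idempotents. By contrast, an idempotent in $\Bc(\Hc)$ commuting with the full commutant of $A$ has a hyperinvariant range, so it must be $0$ or $1$.
\end{remark}

When $\Nc$ has a faithful normal tracial state, Theorem~\ref{thm:bimod} also applies to the square integrable operators affiliated with $\Nc$. Our argument does not reach operators with no integrability, and this leaves one version of Dykema's question open.

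\begin{ques}
Let $A$ generate a II$_1$--factor $\Mc$ and let $p\in\Mc$ be a projection. Suppose $Sp=pSp$ for every closed, densely defined operator $S$ that is affiliated with a finite von Neumann algebra containing $\Mc$ and commutes with $A$ in the algebra of affiliated operators. Is $p$ hyperinvariant for $A$?
\end{ques}

\end{document}
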